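\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\fp{{\mathfrak p}}
\def\triv{\chi_{\textnormal{triv}}}
\DeclareMathOperator{\moi}{moi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Primes at which Igusa's zeta function has a given pole]{On the density of primes at which Igusa's local zeta function has a given pole}
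\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over a number field. Nguyen and Veys raised the problem of understanding the density of the local fields over which an Igusa zeta function of $f$ has a pole with prescribed real part. We determine, up to finitely many residue characteristics, which sets of local fields arise in this way: they are exactly the sets on which two varieties have different numbers of points over the residue field. We deduce a zero-one law. Away from a set of primes of density zero, the real parts and orders of the poles depend only on a Frobenius class in one finite Galois extension. The densities are therefore rational, and the motivic oscillation index is attained on a set of degree one primes of positive density. The law is optimal, already for homogeneous polynomials at the origin. Every rational number in $[0,1]$ occurs as a density, and the exceptional set can be infinite. For instance, a pole can be present over all finite extensions of $\QQ_p$ at the large ordinary primes of an elliptic curve, and over none at the large supersingular primes.
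\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $f\in K[x_1,\dots,x_n]$ a non-constant polynomial, and $Z$ a subscheme of $\AA^n_K$ with $f(Z(\CC))\subset\{0\}$. We write $\cL_{K,M}$ for the class of $p$-adic fields $L$ with $p\geq M$, equipped with an embedding of $K$. For such a field, $\cO_L$ is the valuation ring, $\cM_L$ its maximal ideal, and $k_L$ the residue field, of cardinality $q=q_L$. When $M$ is large, $f$ and $Z$ can be reduced modulo $\cM_L$. Each character $\chi$ of $\cO_L^*$ then gives an Igusa local zeta function
$$Z(f,\chi,L,Z;s)=\int_{\{x\in\cO_L^n\mid \overline{x}\in Z(k_L)\}}\chi\bigl(ac(f(x))\bigr)|f(x)|^s|dx|.$$
It is a rational function of $q^{-s}$. The \emph{non-trivial poles} are the poles of these functions for $\chi\neq\triv$, together with the poles of $(q^{s+1}-1)Z(f,\triv,L,Z;s)$. By Igusa's theory \cite{Igusa,DenefBourbaki}, they govern the asymptotic expansion of the exponential sums of $f$ modulo powers of $\cM_L$.

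\begin{defn}
For $\alpha\in\RR$, let $e_L(\alpha)=e_L(f,Z;\alpha)$ be the largest order of a non-trivial pole with real part $-\alpha$, or $0$ if there is no such pole. The \emph{oscillation index over $L$} is
$$\sigma_L(f,Z)=\min\{\alpha\mid e_L(\alpha)>0\}\leq+\infty,$$
and the \emph{motivic oscillation index} is
$$\moi_K(f,Z)=\lim_{M\to\infty}\ \inf_{L\in\cL_{K,M}}\sigma_L(f,Z).$$
\end{defn}

The motivic oscillation index goes back to \cite{Cluckers,CMN}, and it is the exponent predicted by Igusa's conjecture on exponential sums. That conjecture was proved for non-rational singularities in \cite{CMN}, and for polynomials in three variables and singularities of type $A-D-E$ in \cite{NV}. See \cite{NguyenLW} for recent bounds in the general case. Nguyen and Veys also proposed the following.

\begin{conj}[\cite{NV}]\label{stability}
For every finite extension $K''$ of $K$, we have $\moi_{K''}(f,Z)=\moi_K(f,Z)$.
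\end{conj}

They linked this conjecture to a broader problem: understand the density of the fields $L$ for which $e_L(\alpha)>0$. This broader problem is our subject. The difficulty is cancellation. An embedded resolution gives a list of candidate poles that does not depend on $L$, but their residues are sums of terms of both signs.

Let $K'/K$ be a finite Galois extension, and let $L\in\cL_{K,M}$ lie above a prime $\fp$ of $K$ that is unramified in $K'$. We denote by $\Frob_L$ the conjugacy class in $\Gal(K'/K)$ of the $[k_L:k_\fp]$-th power of a geometric Frobenius element at $\fp$. By \emph{density} we always mean natural density, and a \emph{variety} is a separated $K$-scheme of finite type.

\begin{thm}[Main theorem 1]\label{main1}
Given $f$ and $Z$, there are an integer $M$ and a finite Galois extension $K'/K$ with the following properties.
\begin{itemize}
\item[(i)] For all $\alpha\in\RR$ and $k\geq1$, there are varieties $X$ and $Y$ such that, for all $L\in\cL_{K,M}$,
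$$e_L(\alpha)\geq k\iff \#X(k_L)\neq\#Y(k_L).$$
\item[(ii)] For each conjugacy class $C$ of $\Gal(K'/K)$, there is a finitely supported function $e_C:\RR\to\{0,\dots,n\}$ such that
$$e_L\leq e_C\qquad\text{for all }L\in\cL_{K,M}\text{ with }\Frob_L=C.$$
Moreover, $e_{K_\fp}=e_C$ for all primes $\fp$ with $\Frob_{K_\fp}=C$, outside a set of density zero.
\end{itemize}
In particular, the set of primes $\fp$ with $e_{K_\fp}(\alpha)=k$ has a density, and this density is a rational number.
\end{thm}

Put $\sigma_C=\min\{\alpha\mid e_C(\alpha)>0\}$, and denote the class of the identity by $1$.

\begin{cor}\label{cormoi}
We have $\moi_K(f,Z)=\min_C\sigma_C$, and this value equals $\sigma_{K_\fp}(f,Z)$ for a set of degree one primes $\fp$ of positive density. For every number field $K''\supset K'$, we have $\moi_{K''}(f,Z)=\sigma_1$. Conjecture \ref{stability} holds for $(f,Z)$ if and only if $\sigma_1=\min_C\sigma_C$.
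\end{cor}

So for $K=\QQ$, the index is already determined by the fields $\QQ_p$, which are the ones relevant to the classical sums over $\ZZ/p^m\ZZ$. Similarly, Main theorem 1 shows that any restriction on the real parts and orders of the non-trivial poles holds for all $L\in\cL_{K,M}$ once it holds for the completions at a set of primes of density one. This applies to the restrictions predicted by the monodromy conjectures.

Our second result is a converse. It shows that nothing more can be said in general.

\begin{thm}[Main theorem 2]\label{main2}
Let $X$ and $Y$ be varieties over $K$. There are a polynomial $f$, a subscheme $Z$, and positive integers $\alpha$ and $M$ such that, for all $L\in\cL_{K,M}$,
$$e_L(f,Z;\alpha)=\begin{cases}1&\text{if }\#X(k_L)\neq\#Y(k_L),\\ 0&\text{if }\#X(k_L)=\#Y(k_L).\end{cases}$$
More precisely, the following hold.
\begin{itemize}
\item[(i)] One can always take $\alpha=2$ and $f=x_0(x_1x_2+x_3x_4)$, viewed as a polynomial in sufficiently many variables.
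\item[(ii)] If $X$ and $Y$ are smooth and projective of the same pure dimension, one can instead take $f$ homogeneous and $Z=\{0\}$.
\end{itemize}
\end{thm}

In (i) the arithmetic is placed in $Z$. In (ii) it is carried by a single singularity, and this has the following consequences.

\begin{cor}\label{cordensity}
For every rational number $\delta\in[0,1]$, there are a homogeneous polynomial $f$ over $K$ and an integer $\alpha$ such that the set of primes $\fp$ with $e_{K_\fp}(f,\{0\};\alpha)>0$ has density $\delta$.
\end{cor}

\begin{cor}\label{corelliptic}
Let $E$ be an elliptic curve over $\QQ$. There are a homogeneous polynomial $f$ over $\QQ$ and integers $\alpha$ and $M$ such that, for all primes $p\geq M$ and all finite extensions $L$ of $\QQ_p$,
$$e_L(f,\{0\};\alpha)>0\iff E\text{ has ordinary reduction at }p.$$
If $E$ has no complex multiplication, then for this $f$ the exceptional set in Main theorem 1(ii) is infinite, for every choice of $K'$.
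\end{cor}

Thus no finite Galois extension decides, for all large $p$, whether a given candidate pole is a pole.

We stress that these results fall short of Conjecture \ref{stability} and of Igusa's conjecture, neither of which is proved here. In our examples, the pole that comes and goes is not the one defining the motivic oscillation index, so they do not contradict Conjecture \ref{stability} either.

The zero-one law for point counts that we use is due to Serre \cite{SerreCheb,SerreNX}, and we recall its proof. Denef and Loeser \cite{DL} used the $\ell$-adic interpretation of Denef's formula to construct the topological zeta function. Positive density arguments for $p$-adic integrals appear in \cite{dSG,AKOV}, where they are applied to non-negative point counts. The passage from an ideal $(g_1,\dots,g_r)$ to the polynomial $\sum w_ig_i$ is standard; see \cite{NguyenIdeals}. What we add is the encoding of all characters and all poles on a vertical line by one difference of point counts, and the construction behind Main theorem 2.

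In Section \ref{section2} we recall Denef's formula and prove part (i) of Main theorem 1. Part (ii) and Corollary \ref{cormoi} are proved in Section \ref{section3}. Section \ref{section4} contains the proofs of Main theorem 2 and its corollaries.

\section{Igusa local zeta functions and counting functions}\label{section2}

\subsection{Setup}
The finitely many schemes and morphisms over $K$ that occur in an argument are spread out over a ring $\cO$, obtained from $\cO_K$ by inverting all primes smaller than $M$. We enlarge $M$ whenever needed. We put $T=q^{-s}$. Poles with real part $-\alpha$ correspond to poles in $T$ on the circle $|T|=q^{\alpha}$, with the same orders. Since
\begin{equation}\label{trivialfactor}
q^{s+1}-1=(q-T)/T,
\end{equation}
we may use the factor $q-T$ in the definition of the non-trivial poles.

\begin{defn}
A \emph{counting function} is a function of the form $L\mapsto\#X(k_L)-\#Y(k_L)$ on $\cL_{K,M}$, where $X$ and $Y$ are varieties and $M$ is large.
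\end{defn}

Using disjoint unions and products, one sees that the counting functions form a ring. This ring contains $q=\#\AA^1(k_L)$.

\subsection{Denef's formula}
Fix an embedded resolution $h:W\to\AA^n_K$ of $f^{-1}(0)$. Let $E_i$, $i\in S$, be the irreducible components of $(f\circ h)^{-1}(0)$. Let $N_i$ and $\nu_i-1$ be the multiplicities of $E_i$ in the divisors of $f\circ h$ and $h^*(dx_1\wedge\dots\wedge dx_n)$. For $I\subset S$, put
$$E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j.$$
Near a point of $E_I^\circ$, we can write
\begin{equation}\label{monomial}
f\circ h=u\prod_{i\in I}y_i^{N_i},
\end{equation}
where $u$ is a unit and $y_i$ is a local equation of $E_i$.

\begin{thm}[{\cite{Denef91}, \cite[Section 3]{DenefBourbaki}}]\label{denef}
There is an $M$ such that the following holds for all $L\in\cL_{K,M}$. If $\chi$ is non-trivial on $1+\cM_L$, then $Z(f,\chi,L,Z;s)=0$. If $\chi$ is induced by a character of $k_L^*$ of order $d$, then
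$$Z(f,\chi,L,Z;s)=q^{-n}\sum_{\substack{I\subset S\\ d\mid N_i\ \forall i\in I}}c_{I,\chi}\prod_{i\in I}\frac{(q-1)T^{N_i}}{q^{\nu_i}-T^{N_i}},$$
where $c_{I,\chi}$ is the sum of $\chi(u(a))$ over all $a\in (E_I^\circ\cap h^{-1}(Z))(k_L)$.
\end{thm}

The first assertion uses that $f$ vanishes on $Z$. Only subsets $I$ with $|I|\leq n$ contribute to the sum, and from now on we consider only those.

It is convenient to remove the divisibility condition. Partition $E_I^\circ\cap h^{-1}(Z)$ into finitely many locally closed pieces, each contained in an open set where \eqref{monomial} holds. Let $U_I$ be the disjoint union of the products of these pieces with $\GG_m^I$, and define
$$g_I:U_I\to\GG_m:(a,z)\mapsto u(a)\prod_{i\in I}z_i^{N_i}.$$
For a character $\chi$ of $k_L^*$, put
$$S_I(\chi)=\sum_{x\in U_I(k_L)}\chi(g_I(x)).$$
Summing over $z$ first, we see that $S_I(\chi)=(q-1)^{|I|}c_{I,\chi}$ if the order of $\chi$ divides every $N_i$ with $i\in I$, and that $S_I(\chi)=0$ otherwise. Hence, for every character $\chi$ of $k_L^*$,
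\begin{equation}\label{denef2}
Z(f,\chi,L,Z;s)=q^{-n}\sum_{I}S_I(\chi)\prod_{i\in I}\frac{T^{N_i}}{q^{\nu_i}-T^{N_i}}.
\end{equation}
We have $S_I(\triv)=\#U_I(k_L)$. By orthogonality of characters,
\begin{equation}\label{orthogonality}
\sum_{\chi\neq\triv}S_I(\chi)\overline{S_J(\chi)}=(q-1)\,\#(U_I\times_{\GG_m}U_J)(k_L)-\#U_I(k_L)\,\#U_J(k_L).
\end{equation}
The individual sums $S_I(\chi)$ need not be rational numbers, but the right hand side of \eqref{orthogonality} is a counting function.

\subsection{Detecting poles by point counts}
Let $A=\{\nu_i/N_i\mid i\in S\}$. By \eqref{denef2}, we have $e_L(\alpha)\leq n$ for all $\alpha$, and $e_L(\alpha)=0$ for $\alpha\notin A$. So part (i) of Main theorem 1 amounts to the following statement.

\begin{prop}\label{detect}
For $\alpha\in A$ and $1\leq k\leq n$, there is a counting function $\varphi_{\alpha,k}$ such that, for all $L\in\cL_{K,M}$,
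$$e_L(\alpha)\geq k\iff\varphi_{\alpha,k}(L)\neq0.$$
\end{prop}

\begin{proof}
Let $N$ be the least common multiple of the $N_i$, so that $aN\in\ZZ$ for all $a\in A$. For the moment we regard $q$ as an indeterminate, and we put
$$D(T)=\prod_{a\in A}\bigl(T^N-q^{aN}\bigr)^n.$$
If $a=\nu_i/N_i$, then $T^{N_i}-q^{\nu_i}$ divides $T^N-q^{aN}$. Since $|I|\leq n$, it follows that
$$R_I(T)=q^{-n}D(T)\prod_{i\in I}\frac{T^{N_i}}{q^{\nu_i}-T^{N_i}}$$
belongs to $\ZZ[q^{\pm1}][T]$. Divide $R_I$ and $(q-T)R_I$ by the monic polynomial
$$B(T)=\bigl(T^N-q^{\alpha N}\bigr)^{n-k+1}.$$
Denote the remainders by $\sum_j\rho_{I,j}T^j$ and $\sum_j\rho'_{I,j}T^j$, with $\rho_{I,j},\rho'_{I,j}\in\ZZ[q^{\pm1}]$. As $B$ is monic, this division commutes with specializing $q$.

Now set $q=q_L$. On the circle $|T|=q^\alpha$, the zeros of $D$ are the $N$ distinct roots of $T^N-q^{\alpha N}$, each with multiplicity exactly $n$. So for $P\in\CC[T]$, the function $P/D$ has a pole of order at least $k$ on this circle if and only if $B$ does not divide $P$.

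By \eqref{denef2}, we have $D(T)Z(f,\chi,L,Z;s)=\sum_IS_I(\chi)R_I(T)$. In view of \eqref{trivialfactor} and the first assertion of Theorem \ref{denef}, we conclude that $e_L(\alpha)\geq k$ if and only if the non-negative real number
$$\sum_j\sum_{\chi\neq\triv}\Bigl|\sum_I\rho_{I,j}S_I(\chi)\Bigr|^2+\sum_j\Bigl(\sum_I\rho'_{I,j}\,\#U_I(k_L)\Bigr)^2$$
is non-zero. Here $\chi$ runs over the non-trivial characters of $k_L^*$. The numbers $\rho_{I,j}$ are real. Expanding the squares and using \eqref{orthogonality}, we write this expression as a $\ZZ[q^{\pm1}]$-linear combination of counting functions, with coefficients independent of $L$. Multiplying by a fixed power of $q$ gives $\varphi_{\alpha,k}$.
\end{proof}

\section{Proof of Main theorem 1}\label{section3}

It remains to prove part (ii). The next lemma is Serre's argument; see \cite{SerreCheb} and \cite{SerreNX}.

\begin{lem}\label{zeroone}
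Let $\varphi_1,\dots,\varphi_t$ be counting functions. There are an integer $M$ and a finite Galois extension $K'/K$ such that, for each $i$ and each conjugacy class $C$ of $\Gal(K'/K)$, exactly one of the following holds:
\begin{itemize}
\item[(a)] $\varphi_i(L)=0$ for all $L\in\cL_{K,M}$ with $\Frob_L=C$;
\item[(b)] the set of primes $\fp$ with $\Frob_{K_\fp}=C$ and $\varphi_i(K_\fp)=0$ has density zero.
\end{itemize}
\end{lem}

\begin{proof}
Fix a prime number $\ell$. Let $\rho$ be the representation of $\Gal(\overline K/K)$ on the direct sum of all $\ell$-adic cohomology groups with compact support of the varieties defining the $\varphi_i$. Let $G$ be its image and $\mathbf G$ the Zariski closure of $G$ over $\QQ_\ell$. Let $K'$ be the fixed field of the inverse image of the identity component $\mathbf G^\circ$. Then $\Gal(K'/K)$ is identified with the set of cosets of $\mathbf G^\circ$ in $\mathbf G$.

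For $M>\ell$ large, the higher direct images with compact support of the models of our varieties over $\cO$ are lisse. By proper base change and the Grothendieck trace formula, there are regular class functions $\theta_i$ on $\mathbf G$, given by alternating sums of traces, such that
$$\varphi_i(L)=\theta_i\bigl(\rho(F_\fp)^{[k_L:k_\fp]}\bigr)\qquad\text{for all }L\in\cL_{K,M}.$$
Here $\fp$ is the prime below $L$ and $F_\fp$ is a geometric Frobenius element at $\fp$.

Suppose that $\theta_i$ vanishes identically on one coset of $\mathbf G^\circ$ in the class $C$. Being a class function, it then vanishes on all cosets in $C$, and (a) holds.

Otherwise, let $\Sigma$ be the set of zeros of $\theta_i$ in $G$ that lie above $C$. We claim that $\Sigma$ has Haar measure zero. The group $G$ is a compact $\ell$-adic Lie group, and $\theta_i$ is analytic on it. The zero set of a non-zero convergent power series has measure zero. So if $\Sigma$ had positive measure, it would contain a coset $gH$ of an open subgroup $H$ of $G\cap\mathbf G^\circ$. Since $H$ has finite index in $G$, it is Zariski dense in $\mathbf G^\circ$. Then $\theta_i$ would vanish on $g\mathbf G^\circ$, a contradiction.

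Since $\Sigma$ is closed and of measure zero, the proportion of its image in a suitable finite quotient of $G$ is arbitrarily small. It is also stable under conjugation. Applying the Chebotarev density theorem to these quotients gives (b).

Finally, (a) and (b) exclude each other, because the primes with Frobenius class $C$ have positive density.
\end{proof}

\begin{proof}[Proof of Main theorem 1]
Part (i) is Proposition \ref{detect}. Apply Lemma \ref{zeroone} to the finitely many functions $\varphi_{\alpha,k}$. For $\alpha\in A$, let $e_C(\alpha)$ be the largest $k\in\{1,\dots,n\}$ such that (b) holds for $\varphi_{\alpha,k}$ and $C$, or $0$ if there is none. For $\alpha\notin A$, put $e_C(\alpha)=0$.

If $k>e_C(\alpha)$, then (a) holds for $\varphi_{\alpha,k}$. So $e_L(\alpha)\leq e_C(\alpha)$ whenever $\Frob_L=C$. By (b), equality holds for $L=K_\fp$ outside a set of primes of density zero. As $A$ is finite, one such set works for all $\alpha$. This proves (ii).

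By the Chebotarev density theorem, the density of the primes with $e_{K_\fp}(\alpha)=k$ is the sum of $\#C/[K':K]$ over the classes $C$ with $e_C(\alpha)=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormoi}]
By Main theorem 1, we have $\sigma_L(f,Z)\geq\sigma_C$ when $\Frob_L=C$, with equality for the completions at a set of primes of density $\#C/[K':K]$. The primes of degree greater than one have density zero. This gives the first assertion.

Let $K''\supset K'$. Every $L\in\cL_{K'',M}$ has $\Frob_L=1$, so $\moi_{K''}(f,Z)\geq\sigma_1$. The primes of $K$ that split completely in $K''$ have positive density, and their completions contain $K''$. Infinitely many of them are not exceptional, and so $\moi_{K''}(f,Z)=\sigma_1$.

For an arbitrary finite extension $K''$ of $K$, the definition gives
$$\min_C\sigma_C=\moi_K(f,Z)\leq\moi_{K''}(f,Z)\leq\moi_{K'K''}(f,Z)=\sigma_1,$$
and the last assertion follows.
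\end{proof}

\section{Main theorem 2 and its corollaries}\label{section4}

The idea is to attach to $X$ and $Y$ two transversal singularities whose zeta functions have opposite residues at a common pole. Counting points then produces the difference $\#X(k_L)-\#Y(k_L)$.

\subsection{From ideals to polynomials}
For a tuple $g=(g_1,\dots,g_r)$ of elements of $L$, we write $\ord(g)=\min_i\ord(g_i)$.

\begin{lem}\label{ideal}
Let $g_1,\dots,g_r\in\cO_L[v]$ be polynomials in $v=(v_1,\dots,v_m)$, not all zero, and put $f=\sum_iw_ig_i(v)$. Let $\Omega\subset\cO_L^m$ be compact and open. Then the zeta function of $f$ over $\cM_L^{\oplus r}\times\Omega$ vanishes for $\chi\neq\triv$. For $\chi=\triv$, its product with $q^{s+1}-1$ equals
$$(q-1)q^{-r}\int_\Omega T^{\ord(g(v))}|dv|.$$
\end{lem}

\begin{proof}
Fix $v$ with $j=\ord(g(v))<\infty$; this excludes only a set of measure zero. The map $w\mapsto f(w,v)$ is a surjective homomorphism from $\cM_L^{\oplus r}$ onto $\cM_L^{j+1}$. So it sends the Haar measure, of total mass $q^{-r}$, to a Haar measure on $\cM_L^{j+1}$. This measure is invariant under $\cO_L^*$, hence the integral over $w$ vanishes for $\chi\neq\triv$. For $\chi=\triv$, it equals $q^{-r}T^{j}(q-1)T/(q-T)$. Now use \eqref{trivialfactor}.
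\end{proof}

We will also use that the mean value of $T^{\ord(v)}$ over $v\in\cM_L^{\oplus a}$ is
$$G_a(T)=\frac{(1-q^{-a})T}{1-q^{-a}T}.$$

\subsection{Proof of Main theorem 2}

\begin{proof}[Proof of (i)]
Replacing $X$ and $Y$ by disjoint unions of affine strata does not change their point counts. So we may embed $X\times\AA^1$ and $Y$ in one affine space $\AA^b$. In $\AA^5\times\AA^b$, we take
$$Z=\bigl(\{(1,0,0,0,0)\}\times X\times\AA^1\bigr)\sqcup\bigl(\{(0,0,0,0,0)\}\times Y\bigr).$$
Apply Lemma \ref{ideal} with $w=(x_1,x_3)$ and $g=(x_0x_2,x_0x_4)$. The twisted zeta functions vanish, and
$$(q^{s+1}-1)Z(f,\triv,L,Z;s)=(q-1)q^{-b-5}\,G_2(T)\bigl(q\,\#X(k_L)+G_1(T)\,\#Y(k_L)\bigr).$$
On the circle $|T|=q^2$, the only possible pole is the simple pole $T=q^2$ of $G_2$. Since $G_1(q^2)=-q$, it cancels exactly when $\#X(k_L)=\#Y(k_L)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Embed $X\sqcup Y$ as a closed subscheme of $\PP^N_K$, of pure codimension $b\geq1$. Consider
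$$\mathbf P=\PP^N\times\PP^1\times\PP^2,$$
with homogeneous coordinates $u=(u_0,\dots,u_N)$, $x=(x_0,x_1)$ and $y=(y_0,y_1,y_2)$. Let $\cI_X$ and $\cI_Y$ be the ideal sheaves of $X$ and $Y$, pulled back to $\mathbf P$. Put
$$\cI_1=\cI_X+(y_1,y_2),\qquad \cI_2=\cI_Y+(x_0x_1y_1,\,x_0x_1y_2),\qquad \cI=\cI_1\cI_2.$$
Choose $d>N+3$ so large that $\cI$ is generated by polynomials $g_1,\dots,g_r$ in $(u,x,y)$ of multidegree $(d,d,d)$. We define
$$f=\sum_{i=1}^rw_ig_i(u,x,y),\qquad Z=\{0\},\qquad\alpha=b+2.$$
Then $f$ is homogeneous of degree $3d+1$. Take $M$ so large that, over $\cO$, the schemes $X$ and $Y$ are smooth and disjoint of codimension $b$, and the $g_i$ generate $\cI$.

\smallskip
\noindent\emph{Reduction to $\mathbf P$.}
Give $\mathbf P(\cO_L)$ the probability measure induced by the Haar measure on triples of primitive vectors. The three factors are independent, and the image of this measure on $\mathbf P(\cO_L/\cM_L^m)$ is uniform for each $m$. Let $H(T)$ be the mean value of $T^{\ord\cI}$, where $\ord\cI$ is the value of $\ord(g)$ at a triple of primitive representatives.

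Write each of $u$, $x$, $y$ as a power of a uniformizer times a primitive vector. Lemma \ref{ideal} then shows that the twisted zeta functions of $f$ at $0$ vanish, and that
\begin{multline}\label{cone}
(q^{s+1}-1)Z(f,\triv,L,\{0\};s)\\
=(q-1)q^{-r-N-6}\,G_{N+1}(T^d)\,G_2(T^d)\,G_3(T^d)\,H(T).
\end{multline}
By the choice of $d$, the three factors $G_a(T^d)$ have no zeros or poles with $|T|\geq q$. So it suffices to compute $H$.

\smallskip
\noindent\emph{Computation of $H$.}
Put $\mu_m=\Prob(\ord\cI\geq m)$ for $m\geq1$. Then
\begin{equation}\label{Hmu}
H(T)=1+(T-1)\sum_{m\geq1}\mu_mT^{m-1}.
\end{equation}
Since $X$ is smooth of codimension $b$, Hensel's lemma gives
$$\Prob(\ord\cI_X\geq m)=\frac{\#X(k_L)}{\#\PP^N(k_L)}\,q^{-b(m-1)},$$
and similarly for $Y$. In the same way,
$$\beta_m:=\Prob\bigl(\ord(y_1,y_2)\geq m\bigr)=\frac{q^{-2(m-1)}}{q^2+q+1},\qquad \Prob\bigl(\ord(x_0x_1)\geq m\bigr)=\frac{2q^{1-m}}{q+1}.$$
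So $\ord(x_0x_1)$ equals $0$ with probability $(q-1)/(q+1)$, and it equals $i\geq1$ with probability $2(q-1)q^{-i}/(q+1)$. Using $\beta_{m-i}=q^{2i}\beta_m$ for $0\leq i<m$, we find
\begin{align*}
\gamma_m&:=\Prob\bigl(\ord(x_0x_1)+\ord(y_1,y_2)\geq m\bigr)\\
&=\frac{2q^{1-m}}{q+1}+\frac{q-1}{q+1}\Bigl(1+2\sum_{i=1}^{m-1}q^i\Bigr)\beta_m\\
&=\frac{2q^{1-m}}{q+1}+\Bigl(\frac{2q^m}{q+1}-1\Bigr)\beta_m\\
&=\frac{2(q+1)}{q^2+q+1}\,q^{-(m-1)}-\beta_m.
\end{align*}
The point of the construction is that $\beta_m$ appears here with coefficient exactly $-1$.

As $X$ and $Y$ are disjoint, at most one of $\ord\cI_1$ and $\ord\cI_2$ is positive at any point. By independence,
$$\mu_m=\frac{q^{-b(m-1)}}{\#\PP^N(k_L)}\bigl(\#X(k_L)\,\beta_m+\#Y(k_L)\,\gamma_m\bigr).$$
Substituting this in \eqref{Hmu} gives
$$H(T)=1+\frac{T-1}{(q^2+q+1)\,\#\PP^N(k_L)}\left(\frac{2(q+1)\,\#Y(k_L)}{1-q^{-b-1}T}+\frac{\#X(k_L)-\#Y(k_L)}{1-q^{-b-2}T}\right).$$
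So $H$ has a pole on the circle $|T|=q^{b+2}$ if and only if $\#X(k_L)\neq\#Y(k_L)$, and this pole is simple. Together with \eqref{cone}, this proves (ii).
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cordensity}]
For $\delta=0$, apply Main theorem 2(ii) with $X$ and $Y$ both a point. For $\delta=1$, take one point and two points. Now let $\delta=a/c$ with $0<a<c$, and consider the product of symmetric groups
$$\Gamma=\mathfrak S_{a+1}\times\dots\times\mathfrak S_c.$$
By Hilbert's irreducibility theorem, $\Gamma$ is the Galois group of an extension of $K$.

Let $\Delta\subset\Gamma$ consist of the elements whose component in $\mathfrak S_j$ is not a $j$-cycle, for all $j$. The $j$-cycles form a proportion $1/j$ of $\mathfrak S_j$, so
$$\frac{\#\Delta}{\#\Gamma}=\prod_{j=a+1}^c\Bigl(1-\frac1j\Bigr)=\frac ac.$$
The permutation characters attached to Young subgroups span the rational valued class functions on a symmetric group. Their products therefore span the rational valued class functions on $\Gamma$. Hence a positive integer multiple of the indicator function of $\Delta$ is the difference of the characters of two finite $\Gamma$-sets.

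These sets define finite \'etale $K$-schemes $X$ and $Y$, which are smooth and projective of dimension $0$. For all but finitely many $\fp$, we have $\#X(k_\fp)\neq\#Y(k_\fp)$ exactly when the Frobenius class of $\fp$ lies in $\Delta$. We conclude by Main theorem 2(ii) and the Chebotarev density theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corelliptic}]
For $L$ of large residue characteristic $p$, put
$$a_L=\#\PP^1(k_L)-\#E(k_L),\qquad\varphi(L)=a_L\bigl(a_L^2-4q\bigr).$$
We have $q=\#(\PP^1\times\PP^1)(k_L)-\#\PP^2(k_L)$. Expanding, we can write $\varphi(L)=\#X(k_L)-\#Y(k_L)$, where $X$ and $Y$ are disjoint unions of three-dimensional products of $E$, $\PP^1$ and $\PP^2$. Let $f$ and $\alpha$ be given by Main theorem 2(ii).

If $E$ is ordinary at $p$, then $p\nmid a_L$, and so $\varphi(L)\equiv a_L^3\not\equiv0\pmod p$. If $E$ is supersingular at $p\geq5$, then its Frobenius eigenvalues are $\pm\sqrt{-p}$. In that case $a_L=0$ when $k_L$ has odd degree over the prime field, and $a_L^2=4q$ when it has even degree. So $\varphi(L)=0$, which proves the first assertion.

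If $E$ has no complex multiplication, then its supersingular primes form an infinite set \cite{Elkies} of density zero \cite{SerreCheb}. For any $K'$ as in Main theorem 1, the density statement forces $e_C(\alpha)=1$ for every class $C$. So all large supersingular primes are exceptional.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKOV} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Representation zeta functions of compact $p$-adic analytic groups and arithmetic groups}, Duke Math. J. \textbf{162} (2013), 111--197.

\bibitem{Cluckers} R.~Cluckers, \emph{Igusa's conjecture on exponential sums modulo $p$ and $p^2$ and the motivic oscillation index}, Int. Math. Res. Not. (2008); arXiv:math/0602438.

\bibitem{CMN} R.~Cluckers, M.~Musta\c{t}\u{a} and K.~H.~Nguyen, \emph{Igusa's conjecture for exponential sums: optimal estimates for nonrational singularities}, Forum Math. Pi \textbf{7} (2019), e3.

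\bibitem{Denef91} J.~Denef, \emph{Local zeta functions and Euler characteristics}, Duke Math. J. \textbf{63} (1991), 713--721.

\bibitem{DenefBourbaki} J.~Denef, \emph{Report on Igusa's local zeta function}, S\'eminaire Bourbaki 741, Ast\'erisque \textbf{201--203} (1991), 359--386.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem{dSG} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. (2) \textbf{152} (2000), 793--833.

\bibitem{Elkies} N.~Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\QQ$}, Invent. Math. \textbf{89} (1987), 561--567.

\bibitem{Igusa} J.~Igusa, \emph{Lectures on forms of higher degree}, Tata Institute of Fundamental Research, Bombay, 1978.

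\bibitem{NguyenIdeals} K.~H.~Nguyen, \emph{Exponential sums and motivic oscillation index of arbitrary ideals and their applications}, arXiv:2305.19732.

\bibitem{NguyenLW} K.~H.~Nguyen, \emph{Uniform estimate of Lang-Weil type for counting points of schemes over finite rings}, arXiv:2610.01748.

\bibitem{NV} K.~H.~Nguyen and W.~Veys, \emph{On the motivic oscillation index and bound of exponential sums modulo $p^m$ via analytic isomorphisms}, arXiv:2008.11637.

\bibitem{SerreCheb} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981), 123--201.

\bibitem{SerreNX} J.-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, Boca Raton, 2012.

\end{thebibliography}

\end{document}
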